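\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cov}{\mathcal{C}_d}
\newcommand{\far}{\mathsf{far}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Near-Linear Algorithm for the Planar Three-Clustering Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{planar three-clustering} problem asks to split $n$ points in the plane into three clusters so that the largest cluster diameter is as small as possible. With one or two clusters, $O(n\log n)$ time has long been known to suffice. With three, the best bounds have been those of Hagauer and Rote [ESA'93]: $O(n^2\log n)$ time to test a given diameter, and $O(n^2\log^2 n)$ time to find the optimum. We give a deterministic $O(n\log n)$-time algorithm for the test, which is optimal, and a deterministic $O(n\log^5 n)$-time algorithm for the optimum. The main step adapts the coverage technique that Cho, Oh, Wang, and Xue [SoCG'24] developed for the two-center problem. It produces a constant number of input points whose colors reduce the whole problem to 2-satisfiability.
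\end{abstract}

\section{Introduction}\label{sec-intro}

Let $S$ be a set of $n$ points in the plane. In the \emph{planar $k$-clustering} problem, we partition $S$ into $k$ clusters and minimize the largest distance between two points of the same cluster. The problem is NP-hard when $k$ is part of the input~\cite{Gonzalez}. Capoyleas, Rote, and Woeginger~\cite{CRW} showed that the clusters can be taken to be pairwise separable by lines, which gives an $n^{O(k)}$-time algorithm.

For $k=1$ the task is to compute the diameter of $S$, which takes $\Theta(n\log n)$ time~\cite{PS}. For $k=2$, Avis~\cite{Avis} gave a near-quadratic algorithm, and in 1988 Asano, Bhattacharya, Keil, and Yao~\cite{ABKY} reached $O(n\log n)$ time using maximum spanning trees. Hershberger and Suri~\cite{HS} obtained the same bound when each of the two clusters has its own prescribed diameter.

The case $k=3$ is different in nature, since a bipartiteness test is replaced by a 3-coloring problem. In 1993, Hagauer and Rote~\cite{HR} solved it in $O(n^2\log^2 n)$ time. To test a diameter, they guess an extreme point of one cluster. Each of the $n$ guesses leaves a problem with only two-way choices, which they solve in $O(n\log n)$ time. Their method was later carried over to normed planes~\cite{MY}. To our knowledge, its running time has never been improved, and no subquadratic algorithm was known even for the decision problem.

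\paragraph{Our result.}
We show that three-clustering can be solved in near-linear time. All algorithms below are deterministic, work on the real RAM, and need no general position assumption.

\begin{theorem}\label{thm-decide}
Given a set $S$ of $n$ points in the plane and a number $d>0$, in $O(n\log n)$ time one can partition $S$ into three sets of diameter at most $d$ or report that this is impossible. The bound is optimal for algebraic computation trees.
\end{theorem}

\begin{theorem}\label{thm-opt}
An optimal three-clustering of $n$ points in the plane can be computed in $O(n\log^5 n)$ time.
\end{theorem}

Equivalently, Theorem~\ref{thm-decide} tests whether a unit disk graph, given by its disks, can be covered by three cliques.

Our starting point is the optimal two-center algorithm of Cho, Oh, Wang, and Xue~\cite{COWX}. They work with the \emph{coverage} of a point set, the region of all points that can still share a disk with it. They observe that a disk pushed as far as possible in one direction is held by two input points, that the coverage of these two points already controls the region ahead of the disk, and that a constant number of directions is enough.

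We use this idea for diameters. We push a disk of radius $d$ that contains \emph{all} of $S$ in each of 60 directions and collect the points that hold it in a set $X$. A point at distance more than $d$ from some point of $X$ has only two colors left once $X$ is colored. Any other point sees all its conflicts inside one narrow cone. We prove that such a point can copy the color of another point, unless $S$ has a shape for which a partition can be written down directly. Hence $O(1)$ guesses replace the $n$ guesses of~\cite{HR}.

Two further ingredients are not ours. Reducing 3-coloring to 2-satisfiability by coloring a dominating set goes back at least to Edwards~\cite{Edwards}. Solving such two-way choices without listing the conflicting pairs follows~\cite{HS,HR}.

\paragraph{Other related work.}
Xu and Yang~\cite{XY} recently studied two-clustering with prescribed cluster sizes. For the sum of the cluster radii, Abrahamsen et al.~\cite{ABMNT} gave a near-linear algorithm for two clusters and a near-quadratic one for three. Blank et al.~\cite{Blank} investigated conditional lower bounds for the related Euclidean $k$-center problem.

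\paragraph{Outline.}
Section~\ref{sec-pre} fixes notation and states the results that we cite. Section~\ref{sec-cov} develops coverage for diameters. Section~\ref{sec-algo} describes the decision algorithm, and Section~\ref{sec-correct} proves it correct. Section~\ref{sec-opt} proves Theorem~\ref{thm-opt}, and Section~\ref{sec-concl} lists open questions.

\section{Preliminaries}\label{sec-pre}

\paragraph{Basic notions.}
Repeated points can be removed by sorting, so we assume that $S$ consists of $n\ge4$ distinct points. We identify points with vectors, and write $|pq|$ for the Euclidean distance and $D(p,d)$ for the closed disk with center $p$ and radius $d$. For a finite nonempty set $Q$, let $\far(p,Q)=\max_{x\in Q}|px|$.

Let $\rho$ be the radius of the minimum enclosing disk of $S$. Fix a set $X_0\subseteq S$ of two or three points with the same minimum enclosing disk. The set $X_0$ and the farthest-point Voronoi diagram of $S$ can be computed in $O(n\log n)$ time. The diagram has $O(n)$ vertices and edges and supports farthest-point queries in $O(\log n)$ time~\cite{PS}. The intersection of $n$ congruent disks can also be constructed in $O(n\log n)$ time~\cite{HS}.

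\paragraph{The conflict graph.}
For $d\geq0$, let $G_d$ be the graph on $S$ in which $u$ and $v$ are adjacent if $|uv|>d$. Let $N(v)$ be the set of neighbors of $v$. Partitions into three (possibly empty) sets of diameter at most $d$ are exactly the proper colorings of $G_d$ with colors in $\mathbb Z_3$. We call $d$ \emph{feasible} if such a coloring exists. The smallest feasible value is $\opt>0$.

\begin{lemma}[Capoyleas, Rote, and Woeginger~\cite{CRW}]\label{lem-sep}
There is an optimal three-clustering of $S$ in which the clusters have pairwise disjoint convex hulls.
\end{lemma}

\paragraph{Data structures.}
We use one structure for a fixed threshold and one that needs no threshold.

\begin{lemma}[Hershberger and Suri~\cite{HS}]\label{lem-hs}
Fix $d>0$. A set of $n$ points in the plane can be preprocessed in $O(n\log n)$ time so that each of the following takes $O(\log n)$ amortized time: deleting a point, and finding a stored point at distance more than $d$ from a query point (or reporting that none exists).
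\end{lemma}

\begin{lemma}[Chan~\cite{Chan}]\label{lem-chan}
Let $P$ and $U$ be sets of at most $n$ points in the plane. A pair in $P\times U$ of maximum distance can be maintained under insertions and deletions in $O(\log^4 n)$ amortized time per update.\footnote{The structure in~\cite{Chan} is presented for the bichromatic closest pair. Its farthest-pair version is the one used there to maintain the diameter. Eppstein~\cite{Eppstein} earlier reduced both problems to dynamic neighbor queries with an $O(\log^2 n)$ overhead.}
\end{lemma}

\paragraph{Lists and 2-satisfiability.}
Suppose that each point $v$ of a set $T\subseteq S$ has a list $L(v)\subset\mathbb Z_3$ of exactly two colors. An \emph{$L$-coloring} of $G_d[T]$ is a proper coloring that takes each color from the corresponding list.

View $v$ as a Boolean variable whose two literals are $(v,\alpha)$ for $\alpha\in L(v)$. The $L$-colorings are the satisfying assignments of the clauses
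\begin{equation}\label{eq-clause}
\neg(u,\alpha)\vee\neg(v,\alpha)\qquad\text{for } u,v\in T,\ |uv|>d,\ \alpha\in L(u)\cap L(v).
\end{equation}
The \emph{implication graph} of a 2-CNF formula has the arcs $\neg\ell\to\ell'$ and $\neg\ell'\to\ell$ for each clause $\ell\vee\ell'$. Given its strong components in topological order, one can find a satisfying assignment, or detect that there is none, in time linear in the number of variables~\cite{APT}.

A set of literals is \emph{closed} if no arc leaves it, and \emph{consistent} if it contains no literal together with its negation. The following fact is standard~\cite{EIS}.

\begin{lemma}\label{lem-closed}
Let $R$ be closed and consistent. Setting the literals of $R$ to true satisfies every clause that involves a variable of $R$. Hence, if the formula is satisfiable, then some satisfying assignment makes all of $R$ true.
\end{lemma}
\begin{proof}
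Consider a clause $\ell\vee\ell'$ such that the variable of $\ell$ occurs in $R$. Either $\ell\in R$, or $\neg\ell\in R$ and then $\ell'\in R$. For the second claim, overwrite any satisfying assignment with $R$.
\end{proof}

\section{$d$-Coverage}\label{sec-cov}

\begin{definition}
The \emph{$d$-coverage} of a point set $Q$ is $\cov(Q)=\bigcap_{x\in Q}D(x,d)$.
\end{definition}

A cluster of diameter at most $d$ that contains $Q$ lies inside $\cov(Q)$. For $Q\subseteq S$, a point of $S$ lies outside $\cov(Q)$ exactly when it has a neighbor in $Q$. Also, $\cov(Q)$ is the set of centers of the radius-$d$ disks that contain $Q$. The coverage of~\cite{COWX} is the union of these disks.

Suppose that $d>\rho$. Then $\cov(S)$ is compact, strictly convex, and has interior points. Let
\[
h(u)=\max\{\ip yu: y\in\cov(S)\}
\]
be its support function. For a unit vector $\gamma$, let $c_\gamma$ be the unique point of $\cov(S)$ at which $h(\gamma)$ is attained. Thus $D(c_\gamma,d)$ is the enclosing disk of $S$ that is pushed farthest in direction $\gamma$. The next lemma is our counterpart of the two-point lemmas of~\cite{COWX}.

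\begin{lemma}\label{lem-pin}
Let $d>\rho$ and $c\in\cov(S)$. Then $c=c_\gamma$ if and only if there is a set $X_\gamma\subseteq S$ of one or two points at distance exactly $d$ from $c$ such that $\gamma$ is a nonnegative combination of the vectors $c-x$, $x\in X_\gamma$. In that case, $\ip y\gamma\le h(\gamma)$ for every $y\in\cov(X_\gamma)$.
\end{lemma}
\begin{proof}
Since $\cov(S)$ has interior points, the Karush--Kuhn--Tucker conditions hold at $c_\gamma$. They say that $\gamma$ lies in the cone spanned by the vectors $c_\gamma-x$ with $x\in S$ and $|c_\gamma x|=d$. In the plane, two of these vectors suffice.

Conversely, let $X_\gamma$ be as stated and let $y\in\cov(X_\gamma)$. For each $x\in X_\gamma$ we have $\ip{y-c}{c-x}=\ip{y-x}{c-x}-d^2\le0$. Taking the nonnegative combination gives $\ip y\gamma\le\ip c\gamma$. As $\cov(S)\subseteq\cov(X_\gamma)$, this shows that $c=c_\gamma$, and it also proves the last claim.
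\end{proof}

Let $\varGamma$ consist of the 60 unit vectors whose polar angles are multiples of $6^\circ$. The rays that they span cut the plane into 60 open cones, which we call \emph{sectors}. Since $\varGamma=-\varGamma$, the negative of a sector is a sector. Define
\[
X(d)=\begin{cases}X_0&\text{if } d\le\rho,\\ \bigcup_{\gamma\in\varGamma}X_\gamma&\text{if } d>\rho,\end{cases}
\qquad\qquad T(d)=S\setminus\cov(X(d)).
\]
Then $|X(d)|\le120$, and every point of $T(d)$ has a neighbor in $X(d)$. The remaining points have very restricted neighborhoods.

\begin{lemma}\label{lem-narrow}
Let $v\in S\setminus T(d)$ with $N(v)\neq\emptyset$. There is a sector $W_v$ such that every $x\in N(v)$ satisfies $x-v\in W_v$ and $|vx|\le d/\cos3^\circ$.
\end{lemma}
\begin{proof}
If $d<\rho$, then $\cov(X_0)$ is empty. If $d=\rho$, it contains only the center of the minimum enclosing disk, which is within distance $d$ of all of $S$. So the existence of $v$ forces $d>\rho$. As $v\in\cov(X(d))$, Lemma~\ref{lem-pin} gives
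\begin{equation}\label{eq-support}
\ip v\gamma\le h(\gamma)\qquad\text{for all }\gamma\in\varGamma.
\end{equation}
Consider $V=\{u\in\mathbb R^2:\ip vu>h(u)\}$. This is a convex cone because $h$ is convex and positively homogeneous. By~\eqref{eq-support}, it avoids the 60 closed rays spanned by $\varGamma$. It is therefore contained in a single sector.

Let $x\in N(v)$. Since $\cov(S)\subseteq D(x,d)$, we have $h(u)\le\ip xu+d\|u\|$ for every $u$. In particular,
\[
h(v-x)\le\ip x{v-x}+d\,|vx|<\ip x{v-x}+|vx|^2=\ip v{v-x}.
\]
So $v-x\in V$, and we take $W_v$ to be the negative of the sector containing $V$.

Let $\gamma,\gamma'\in\varGamma$ bound the sector containing $V$, and write $(v-x)/|vx|=\lambda\gamma+\lambda'\gamma'$ with $\lambda,\lambda'>0$. The inner product of this unit vector with the unit bisector of $\gamma$ and $\gamma'$ is $(\lambda+\lambda')\cos3^\circ\le1$. Moreover, $\ip{v-x}\gamma\le h(\gamma)-\ip x\gamma\le d$ by~\eqref{eq-support}, and likewise for $\gamma'$. Hence
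\[
|vx|=\lambda\ip{v-x}\gamma+\lambda'\ip{v-x}{\gamma'}\le(\lambda+\lambda')d\le d/\cos3^\circ.\qedhere
\]
\end{proof}

For Theorem~\ref{thm-opt} we also need to know that $X(d)$ rarely changes.

\begin{lemma}\label{lem-stable}
In $O(n\log n)$ time one can compute $O(n)$ \emph{critical values} such that $X(d)$ is constant on every open interval of positive numbers that contains none of them.
\end{lemma}
\begin{proof}
The critical values are the following.
\begin{itemize}
\item The radius $\rho$.
\item The value $\far(p,S)$ for each vertex $p$ of the farthest-point Voronoi diagram.
\item For each $\gamma\in\varGamma$ and each ordered pair $(x,x')$ of sites whose cells share an edge, the solution $d$ of $\|x+d\gamma-x'\|=d$, if there is one.
\end{itemize}
The last equation reads $|xx'|^2+2d\ip{x-x'}\gamma=0$, so it has at most one solution.

Below $\rho$ there is nothing to prove. Let $d>\rho$ be noncritical and fix $\gamma$. It suffices to show that $X_\gamma$ is uniquely determined and locally constant at $d$. We have $\far(c_\gamma,S)=d$, so $c_\gamma$ is not a Voronoi vertex. Thus one or two points of $S$ are at distance $d$ from it, and all others are strictly closer.

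If there is one such point $x$, then $X_\gamma=\{x\}$ and $c_\gamma=x+d\gamma$. For $d'$ near $d$, all other points remain strictly inside $D(x+d'\gamma,d')$, so Lemma~\ref{lem-pin} gives the same set.

If there are two, $x$ and $x'$, then $c_\gamma$ lies on their Voronoi edge. The vectors $c_\gamma-x$ and $c_\gamma-x'$ are linearly independent, since $d>\rho\ge|xx'|/2$. Both have positive coefficients in the representation of $\gamma$, since otherwise $d$ would be critical. Hence $X_\gamma=\{x,x'\}$. For $d'$ near $d$, the radius-$d'$ circles about $x$ and $x'$ cross at a point near $c_\gamma$. There, both coefficients are still positive, and all other points are still strictly closer than $d'$. Lemma~\ref{lem-pin} again gives the same set.
\end{proof}

\section{Algorithm of Theorem~\ref{thm-decide}}\label{sec-algo}

\paragraph{Preprocessing.}
We compute $X=X(d)$ and $T=T(d)$. For $v\in T$, let $x_v$ be a point of $X$ farthest from $v$. Note that $x_v\in N(v)$. For a map $\chi:X\to\mathbb Z_3$, define the lists
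\[
L_\chi(v)=\mathbb Z_3\setminus\{\chi(x_v)\}\qquad(v\in T).
\]
Now let $v\in S\setminus T$ have a neighbor. Let $b_v$ be the unit vector that bisects the sector $W_v$ of Lemma~\ref{lem-narrow}, and put $z_v=v+d\,b_v$. For $w\ne v$, let $\varphi_v(w)\in(-180^\circ,180^\circ]$ be the signed angle from $b_v$ to $w-v$. We call $w\in S\setminus\{v\}$ a \emph{substitute} for $v$ if
\[
\text{(S1)}\quad |wz_v|>1.06\,d\qquad\text{or}\qquad\text{(S2)}\quad|\varphi_v(w)|\ge93^\circ.
\]
The \emph{fan partition} at $v$ consists of the three sets
\begin{align*}
S_0&=\{w\in S\setminus\{v\}: |\varphi_v(w)|\le20^\circ\text{ and }|vw|\ge0.2\,d\},\\
S_1&=\{v\}\cup\{w\in S\setminus(S_0\cup\{v\}):\varphi_v(w)\ge0\},\\
S_2&=S\setminus(S_0\cup S_1).
\end{align*}

\paragraph{Decision procedure.}
Algorithm~\ref{alg} first looks for a point that has no substitute, in which case it answers with a fan partition. Otherwise it tries every coloring of $X$, colors $T$ from the resulting lists, and fills in the remaining points.

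\begin{algorithm}[ht]
\caption{$\textsc{Decide}(S,d)$}\label{alg}
\If{some $v\in S\setminus T$ has a neighbor but no substitute}{\Return the fan partition at $v$\label{ln-fan}}
\For{every map $\chi:X\to\mathbb Z_3$}{
 \If{$G_d[T]$ has an $L_\chi$-coloring\label{ln-list}}{
  color $T$ accordingly\;
  \For{every $v\in S\setminus T$, in order of decreasing $\far(v,S)$}{
   give $v$ the color of a substitute, or color $0$ if $N(v)=\emptyset$\label{ln-copy}\;}
  \Return the three color classes\label{ln-return}\;}}
\Return NO\label{ln-no}
\end{algorithm}

\paragraph{Time analysis.}
If $d>\rho$, we construct $\cov(S)$ and scan its boundary to find each $c_\gamma$. The centers of the one or two boundary arcs that contain $c_\gamma$ form $X_\gamma$. Since $|X|=O(1)$, the set $T$ and the points $x_v$ then take $O(n)$ time.

For $v\in S\setminus T$, one farthest-point query tells whether $v$ has a neighbor, and if so it identifies $W_v$. A second query, from $z_v$, tests (S1). If $e,e'\in\varGamma$ bound $W_v$, then (S2) is equivalent to $\ip we\le\ip ve$ and $\ip w{e'}\le\ip v{e'}$. For each sector, we sort $S$ lexicographically by these two inner products and scan it, remembering the point with the smallest second inner product so far. This tests (S2) for all points. All of this takes $O(n\log n)$ time.

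\begin{lemma}
Line~\ref{ln-list} can be executed in $O(n\log n)$ time, including the construction of a coloring.
\end{lemma}
\begin{proof}
We compute the strong components of the implication graph of~\eqref{eq-clause} by two depth-first searches, one in the graph and one in its reverse~\cite{Sharir}. Negating all literals turns the graph into its reverse, so it suffices to describe the first search.

The arcs out of $(u,\alpha)$ go to the literals $\neg(v,\alpha)$ with $|uv|>d$. For each color $\alpha$, we store
\[
U_\alpha=\{v\in T:\alpha\in L_\chi(v)\text{ and }\neg(v,\alpha)\text{ is unvisited}\}
\]
in the structure of Lemma~\ref{lem-hs}. A query with $u$ either finds an unvisited successor of $(u,\alpha)$ or shows that this literal is finished. Visiting a literal causes one deletion. There are thus $O(n)$ operations.
\end{proof}

The outer loop has $O(1)$ iterations, so Algorithm~\ref{alg} runs in $O(n\log n)$ time.

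We have not tried to keep the constant small, but the $3^{120}$ maps $\chi$ are not all needed. The points of $X$ are vertices of the convex hull of $S$. In a clustering as in Lemma~\ref{lem-sep}, no two colors alternate along the hull, so $X$ splits into at most four monochromatic cyclic runs. It is therefore enough to try $O(|X|^4)$ maps.

\section{Correctness of the algorithm}\label{sec-correct}

\subsection{Geometric lemmas}

Fix a point $v\in S\setminus T$ that has a neighbor. Scale so that $d=1$, place $v$ at the origin, and write $z=z_v$ and $\varphi=\varphi_v$. Thus $\|z\|=1$. By Lemma~\ref{lem-narrow},
\begin{equation}\label{eq-nbr}
|\varphi(x)|<3^\circ\quad\text{and}\quad1<\|x\|<1.0014\qquad\text{for all }x\in N(v).
\end{equation}

\begin{lemma}\label{lem-sub}
If $w$ is a substitute for $v$, then $N(v)\subseteq N(w)$ and $\far(w,S)>\far(v,S)$.
\end{lemma}
\begin{proof}
The points of $S$ farthest from $v$ belong to $N(v)$. So both claims follow once we show that $|wx|>\|x\|$ for every $x\in N(v)$.

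By~\eqref{eq-nbr}, $|xz|\le(\|x\|-1)+2\sin1.5^\circ<0.054$. If (S1) holds, then $|wx|>1.06-0.054>\|x\|$. If (S2) holds, then the angle between $w$ and $x$ is at least $90^\circ$, so $|wx|^2\ge\|w\|^2+\|x\|^2>\|x\|^2$.
\end{proof}

\begin{lemma}\label{lem-fan}
If $v$ has no substitute, then each set of the fan partition at $v$ has diameter at most $1$.
\end{lemma}
\begin{proof}
Take two points of $S_0$. Their norms $s$ and $t$ lie in $[0.2,1.002]$, and the angle between them is at most $40^\circ$. As $2\cos40^\circ>1.5$, their squared distance is at most $s^2+t^2-1.5\,st$. This function is convex, so its maximum over $[0.2,1.002]^2$ is attained at a corner. The corner values are all below $0.75$. This settles $S_0$.

By~\eqref{eq-nbr}, $N(v)\subseteq S_0$. So every point of $S_1\cup S_2$ has norm at most $1$, which takes care of the pairs that include $v$. By symmetry it remains to treat two points of $S_1\setminus\{v\}$. We use two facts.

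\medskip\noindent
\emph{(A) Let $p,q$ have norm at most $1$ and form an angle $\psi$. If $\|p\|\le2\cos\psi$, then $|pq|\le1$.}

Indeed, $|pq|^2=\|p\|^2+\|q\|^2-2\|p\|\|q\|\cos\psi$ is convex in $\|q\|$, and it is at most $1$ both for $\|q\|=0$ and for $\|q\|=1$.

\medskip\noindent
\emph{(B) If $w\in S\setminus\{v\}$ and $\varphi(w)\ge80^\circ$, then $\|w\|<0.57$.}

Indeed, (S1) fails, so $\|w\|^2-2\|w\|\cos\varphi(w)\le1.06^2-1=0.1236$. Since $2\cos80^\circ<0.348$, we get $\|w\|(\|w\|-0.348)\le0.1236$. For $\|w\|\ge0.57$ the left side would exceed $0.126$.

\medskip
Now let $x,y\in S_1\setminus\{v\}$ with $\varphi(x)\le\varphi(y)$, and put $\psi=\varphi(y)-\varphi(x)$. Since (S2) fails, $0\le\varphi(x)\le\varphi(y)<93^\circ$. If $\psi\le60^\circ$, then (A) applies. Assume that $\psi>60^\circ$.
\begin{itemize}
\item Suppose that $\varphi(x)\le20^\circ$. Then $\|x\|<0.2$, because $x\notin S_0$. If $\varphi(y)\ge80^\circ$, then (B) gives $|xy|<0.2+0.57<1$. Otherwise $\psi<80^\circ$, so $\|x\|<0.2<2\cos\psi$, and (A) applies.
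\item Suppose that $\varphi(x)>20^\circ$. Then $\varphi(y)>80^\circ$ and $\psi<73^\circ$. By (B), $\|y\|<0.57<2\cos73^\circ<2\cos\psi$, and (A) applies.\qedhere
\end{itemize}
\end{proof}

\subsection{Proving the correctness}

The two lemmas show that only the points outside the coverage of $X(d)$ matter.

\begin{lemma}\label{lem-kernel}
The following are equivalent:
\begin{enumerate}
\item[(1)] $d$ is feasible;
\item[(2)] $G_d[T(d)]$ has an $L_\chi$-coloring for some $\chi:X(d)\to\mathbb Z_3$;
\item[(3)] $G_d[T(d)]$ is 3-colorable.
\end{enumerate}
Moreover, every partition returned by Algorithm~\ref{alg} has diameters at most $d$.
\end{lemma}
\begin{proof}
Given a proper coloring of $G_d$, let $\chi$ be its restriction to $X$. Each $v\in T$ is adjacent to $x_v$, so its color lies in $L_\chi(v)$. Thus (1) implies (2). Clearly (2) implies (3).

Assume (3). If some point of $S\setminus T$ has a neighbor but no substitute, then Lemma~\ref{lem-fan} gives (1). Otherwise, start with any proper coloring of $G_d[T]$ and extend it as in Line~\ref{ln-copy}. We claim that the partial coloring stays proper. This is clear when an isolated point is added. When any other point $v$ is added, its substitute $w$ is already colored: either $w\in T$, or $w$ was handled earlier because $\far(w,S)>\far(v,S)$. By Lemma~\ref{lem-sub}, every colored neighbor of $v$ is adjacent to $w$, so its color differs from that of $w$. This proves the claim and hence (1).

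The same two arguments justify the outputs of Lines~\ref{ln-fan} and~\ref{ln-return}.
\end{proof}

If the algorithm reaches Line~\ref{ln-no}, then (2) fails, and so $d$ is infeasible. This proves the upper bound of Theorem~\ref{thm-decide}.

\paragraph{The lower bound.}
We adapt the usual argument for the diameter~\cite{PS}. Let $d=2\cos\frac1{4m}$. Take the fixed points $q_j=-(\cos\frac jm,\sin\frac jm)$ for $0\le j\le m$, and $m$ variable points $p_i=(\cos t_i,\sin t_i)$ with $t_i\in[0,1]$. Add two points far from these and from each other.

The two added points must be singleton clusters. So $d$ is feasible exactly when $|p_iq_j|=2\cos\frac{t_i-j/m}2\le d$ for all $i$ and $j$. This holds exactly when every $t_i$ is one of the $m$ numbers $(j+\frac12)/m$ with $0\le j<m$. The accepted tuples $(p_1,\dots,p_m)$ thus form $m^m$ connected components, and membership of the $p_i$ in their arc can be checked with $O(m)$ operations. Ben-Or's theorem~\cite{BenOr} gives the bound $\Omega(m\log m)$. This completes the proof of Theorem~\ref{thm-decide}.

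\section{Algorithm of Theorem~\ref{thm-opt}}\label{sec-opt}

The value $\opt$ is one of the $\binom n2$ interpoint distances, but we cannot afford to list them. We first narrow the search to an interval on which the lists do not depend on $d$. We then optimize over each of the $O(1)$ resulting formulas.

\paragraph{Fixing the lists.}
We maintain numbers $a<\opt\le b$, starting with $a=0$ and $b$ equal to the diameter of $S$. To \emph{refine} by a set of $O(n)$ values means to run a binary search over them with Theorem~\ref{thm-decide}, so that afterwards none of them lies in $(a,b)$. This takes $O(n\log^2n)$ time. We refine three times.
\begin{enumerate}
\item Refine by the critical values of Lemma~\ref{lem-stable}. Now $X(d)$ is the same set $X$ for all $d\in(a,b)$.
\item Refine by the values $\far(v,X)$, $v\in S$. Now $T(d)$ is the same set $T$ for all $d\in(a,b)$, and the lists $L_\chi$ are fixed.
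\item For each $\chi$, split $T$ into the \emph{classes} $T_i=\{v\in T:\chi(x_v)=i\}$, $i\in\mathbb Z_3$. The points of $T_i$ have the list $\{i+1,i+2\}$. Let $f_\chi(v)$ be a point farthest from $v$ in its own class. Refine by the values $|vf_\chi(v)|$, taken over all $v$ and $\chi$.
\end{enumerate}
Fix $\chi$, and call $v\in T$ \emph{active} if $|vf_\chi(v)|>a$. An active point is adjacent to $f_\chi(v)$ in $G_d$ for every $d<b$. An inactive point has no neighbor in its own class for any $d\ge a$.

\paragraph{Ordering the active points.}
Let $v\in T_i$ be active. Exactly one of the vectors $\pm(v-f_\chi(v))$ has its polar angle in $[0,\pi)$; call it $g(v)$. Let $\ell_v$ be the literal $(v,i+1)$ if $g(v)=v-f_\chi(v)$, and the literal $(v,i+2)$ otherwise.

A \emph{guess} consists of $\chi$ together with a choice, for each class, of increasing or decreasing order. We sort the active points of each class by the polar angle of $g(v)$ in the chosen order. This gives a sequence of literals $\ell_1,\dots,\ell_m$ for the class, and we form the \emph{chain clauses}
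\[
\neg\ell_{j+1}\vee\ell_j\qquad(1\le j<m).
\]
Let $\Phi_d$ consist of the clauses~\eqref{eq-clause} for $L_\chi$ and the chain clauses of all three classes. There are $O(1)$ guesses.

\begin{lemma}\label{lem-guess}
A value $d\in(a,b)$ is feasible if and only if $\Phi_d$ is satisfiable for some guess.
\end{lemma}
\begin{proof}
A satisfying assignment is a proper coloring of $G_d[T]$, so it makes $d$ feasible by Lemma~\ref{lem-kernel}.

Conversely, let $d$ be feasible. Take the clustering of Lemma~\ref{lem-sep}, and let $\chi$ be its restriction to $X$. As in Lemma~\ref{lem-kernel}, it gives an $L_\chi$-coloring of $G_d[T]$. For each $i$ there is a vector $\nu\neq0$ such that $\ip{x-y}\nu>0$ whenever $x$ has color $i+1$ and $y$ has color $i+2$.

Let $v\in T_i$ be active. The points $v$ and $f_\chi(v)$ are adjacent and have the same list, so they receive the colors $i+1$ and $i+2$ in some order. Hence $\ell_v$ is true if $\ip{g(v)}\nu>0$, it is false if $\ip{g(v)}\nu<0$, and the inner product is never zero. As the polar angle of a vector runs through $[0,\pi)$, its inner product with $\nu$ changes sign at most once. So in one of the two orders the true literals form a prefix, and the chain clauses hold.
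\end{proof}

\paragraph{Optimizing one guess.}
Fix a guess, and let $d_\Phi$ be the smallest $d\ge a$ for which $\Phi_d$ is satisfiable. It exists because the chain clauses alone are satisfiable.

Give the arc $(u,\alpha)\to\neg(v,\alpha)$ the weight $|uv|$, and give the arcs of the chain clauses the weight $\infty$. The implication graph of $\Phi_d$ consists of the arcs of weight greater than $d$. For a set $F$ of literals, let $R_d(F)$ be the set of literals reachable from $F$ in this graph, including $F$ itself. Let $\delta(F)$ be the smallest $d\ge a$ for which $R_d(F)$ is consistent, or $\infty$ if there is none. Since $R_d(F)$ shrinks as $d$ grows, it is consistent for every $d\ge\delta(F)$.

\begin{lemma}\label{lem-prim}
Given $F$, the value $\delta(F)$ can be computed in $O(n\log^4n)$ time.
\end{lemma}
\begin{proof}
Start with $R=F$, and repeatedly add to $R$ the head of a heaviest arc that leaves $R$. For any $d$, the set $R$ equals $R_d(F)$ at the first moment when no arc of weight greater than $d$ leaves it.

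If no arc of weight greater than $a$ leaves $R$ and $R$ is still consistent, we stop with $\delta(F)=a$. Otherwise we stop as soon as $R$ is inconsistent. Let $\mu>a$ be the smallest weight used until then, with $\mu=\infty$ if no arc was used. Then $R_d(F)$ is inconsistent exactly when $d<\mu$, so $\delta(F)=\mu$.

There are $O(n)$ arcs of infinite weight, and we handle them explicitly. For the other arcs, we maintain for each color $\alpha$ the sets
\[
P_\alpha=\{u:(u,\alpha)\in R\},\qquad U_\alpha=\{v\in T:\alpha\in L_\chi(v),\ \neg(v,\alpha)\notin R\}.
\]
A heaviest finite arc leaving $R$ is given by a farthest pair in one of the three sets $P_\alpha\times U_\alpha$. (A pair with $u=v$ has distance $0\le a$ and is never used.) Each literal that enters $R$ causes one insertion and one deletion, so Lemma~\ref{lem-chan} gives the bound.
\end{proof}

\begin{lemma}\label{lem-dphi}
The value $d_\Phi$ can be computed in $O(n\log^5n)$ time.
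\end{lemma}
\begin{proof}
Start with $F=\emptyset$, and run a binary search on the sequence $\ell_1,\dots,\ell_m$ of each class in turn. Let $\ell_j$ be the middle literal of the current range. Compute $\delta(F\cup\{\ell_j\})$ and $\delta(F\cup\{\neg\ell_j\})$, and add to $F$ the literal with the smaller value.

If we add $\ell_j$, then all earlier literals of the sequence are reachable from it by arcs of infinite weight, and we continue in the later half. If we add $\neg\ell_j$, then the negations of all later literals are reachable in this way, and we continue in the earlier half. After $O(\log n)$ calls to Lemma~\ref{lem-prim}, the set $R_d(F)$ contains a literal of every active point, whatever $d$ is. We claim that $\delta(F)=d_\Phi$ for the final set $F$.

First, $\delta(F)\le d_\Phi$ holds throughout. It holds initially, as $\delta(\emptyset)=a$. Suppose that it holds before a step, and put $d=d_\Phi$. The set $R_d(F)$ is closed and consistent. By Lemma~\ref{lem-closed}, some satisfying assignment of $\Phi_d$ makes all of it true. The true literals of this assignment form a closed and consistent set that contains $F$ and one of $\ell_j,\neg\ell_j$. So one of the two computed values is at most $d_\Phi$.

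For the other inequality, put $d=\delta(F)$ for the final $F$. Set the literals of $R_d(F)$ to true, and give each unassigned point of $T_i$ the color $i+1$. By Lemma~\ref{lem-closed}, only clauses on two unassigned points need to be checked. Such points are inactive, so they occur in no chain clause, and they can be adjacent only if they lie in different classes. In that case they have received different colors. Hence $\Phi_d$ is satisfiable, and $d_\Phi\le\delta(F)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-opt}]
Let $d'$ be the minimum of $b$ and the values $d_\Phi$ over all guesses. By Lemma~\ref{lem-guess}, for every $d\in(a,b)$ we have $d\ge\opt$ if and only if $d\ge d'$. Both $\opt$ and $d'$ lie in $[a,b]$, so they are equal. A final call to $\textsc{Decide}(S,d')$ produces an optimal clustering. The three refinements take $O(n\log^2n)$ time, and Lemma~\ref{lem-dphi} is applied $O(1)$ times.
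\end{proof}

\section{Conclusion and future work}\label{sec-concl}

We have reduced the time for planar three-clustering from $O(n^2\log^2n)$ to $O(n\log^5n)$, and the time for its decision version from $O(n^2\log n)$ to the optimal $O(n\log n)$. Both bounds rest on Lemma~\ref{lem-kernel}: the answer depends only on the points outside the coverage of a constant-size subset.

Several questions remain. We do not know whether the optimization problem can be solved in $O(n\log n)$ time. Four of our five logarithmic factors come from Lemma~\ref{lem-chan}, although we only insert into one of its two sets and only delete from the other. It would also be useful to replace the 60 directions by a handful, as the hidden constants are large. Finally, with four clusters, a colored neighbor leaves three choices instead of two, so the reduction to 2-satisfiability no longer applies. Can planar four-clustering still be solved in near-linear time?

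\end{document}
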